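\documentclass[12pt,a4paper,oneside,notitlepage]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The third axiom of internal object actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartl and Loiseau described the actions of an object $G$ on an object $A$ of a
semi-abelian category as the maps $(A|G)\to A$ subject to three axioms, and
conjectured that the third one, which involves a ternary cross-effect, does not
always follow from the other two. We prove this conjecture: the third axiom is
needed for loops, for commutative Moufang loops and for digroups. We then study
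when it can be dropped. It can under a weak condition on normalizing
subobjects, satisfied by algebraically coherent categories, non-associative
rings and skew braces. If all objects are nilpotent, it can be dropped if and
only if the ``Smith is Huq'' condition holds for quotients of cross-effects. In
a variety of algebras over an infinite field, it can be dropped if and only if
the full ``Smith is Huq'' condition holds. In general that condition is neither
necessary nor sufficient: over every finite field there is even a strongly
protomodular variety of algebras in which the third axiom is needed.
\end{abstract}

\maketitle

A split extension of a group $G$ by a group $A$ is encoded by a map
$G\times A\to A$ satisfying two requirements: each element of $G$ acts by an
endomorphism, and this assignment respects the multiplication and the unit. In a
semi-abelian category $\C$, Bourn and Janelidze \cite{BJ} encode split
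extensions by algebras over a monad $\mathbb T_G$. Hartl and Loiseau
\cite{HL1,HL2} brought this description closer to the classical one. They showed
that such an algebra amounts to a map $\psi\colon(A|G)\to A$, defined on the
kernel of $A+G\to A\times G$, which satisfies three axioms. The first two
generalize the two requirements above. The third one is an equation on the
ternary cross-effect $((A|G)|A|G)$. They proved it redundant for groups and for
Beck modules, and conjectured that it is not redundant in general. To our
knowledge this has remained open; the description by three axioms is still the
one recalled in \cite[Section 10]{DHV}.

In this paper we prove the conjecture, and we determine in two large classes of
categories exactly when two axioms suffice. Call $\psi$ a \emph{preaction} if it
satisfies the first two axioms. We show that every preaction is an action as
soon as $\C$ has the following property: if $U$ and $V$ normalize a subobject,
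and $V$ normalizes $U$, then $U\vee V$ normalizes that subobject (Theorem
\ref{suff}). In the opposite direction, we give a general construction of
preactions which are not actions (Theorem \ref{constr}). It applies, for
instance, to the category of loops.

There is a natural guess for the exact answer. The description of internal
crossed modules by Hartl and Van der Linden \cite{HV} also contains a ternary
axiom (a different one, imposed on a map already known to be an action), and its
redundancy is governed by the \emph{Smith is Huq} condition (SH) of \cite{MV}.
One may thus expect that all preactions are actions if and only if (SH) holds.
We prove this for varieties of algebras over an infinite field, with multilinear
operations of arbitrary arities $\ge2$ (Theorem \ref{infinite}). For categories
whose objects are nilpotent we prove it after one correction, which cannot be
avoided: (SH) must be required only for quotients of cross-effects (Theorem
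\ref{nil}). The guess also fails in the other direction, since over a finite
field not even strong protomodularity makes the third axiom redundant (Theorem
\ref{finite}).

Our tools are the characterization of normal subobjects by commutators
\cite{HL1,MM} and the join formula of \cite{HL2,HV}. The relevance of strong
protomodularity to passing an action to a quotient was shown by Metere \cite{M}.
Simplifications due to algebraic coherence are obtained by Duvieusart \cite{D}
for the related problem of describing ternary semi-direct products. For an
arbitrary semi-abelian category we obtain a sufficient condition and a necessary
one, but we do not know an intrinsic condition which is both.
\vspace{8mm}

\begin{center}\sc Basic conventions\end{center}\medskip

The category $\C$ is always semi-abelian; see \cite{BB} for the general theory.
We write $X\lhd E$ if $X$ is a normal subobject of $E$, that is, a kernel (a
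proper subobject in the terminology of \cite{HL1}). The join of two subobjects
is $X\vee Y$, and $fX$ is the direct image of $X$ under a map $f$. Direct images
preserve joins, and direct images under regular epimorphisms preserve normality.
The domain of a split epimorphism is the join of its kernel and the image of the
section. Maps out of a sum are written $\langle f,g\rangle$, and maps into a
product $(f,g)$. The injections and retractions of $A+G$ are $i_A,i_G$ and
$r_A,r_G$, and we regard $A$ and $G$ as subobjects of $A+G$.

\section{Commutators and the three axioms}

The cross-effect $(X|Y)$ is the kernel of $X+Y\to X\times Y$, and $(X|Y|W)$ is
the kernel of $(X+Y|W)\to(X|W)\times(Y|W)$. If $X,Y,W$ are subobjects of $E$,
the images of these objects in $E$ are the commutators $[X,Y]$ and $[X,Y,W]$.
One says that $Y$ \emph{normalizes} $X$ if $[X,Y]\subset X$. We use the
following known facts freely; see \cite[Theorem 23]{HL1}, \cite{HL2,MM} and
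\cite[Section 2]{HV}.

\begin{prop}\label{tools}
Let $X,Y,W$ be subobjects of an object of $\C$.
\begin{enumerate}
\item Commutators are symmetric and monotone in their entries, vanish if one
entry does, and are preserved by direct images under arbitrary maps.
\item $Y$ normalizes $X$ if and only if $X\lhd X\vee Y$. In any case
$[X,Y]\lhd X\vee Y$, and $X\vee[X,Y]$ is the normal closure of $X$ in $X\vee Y$.
\item $[X,Y\vee W]=[X,Y]\vee[X,W]\vee[X,Y,W]$.
\end{enumerate}
\end{prop}

If $[X,Y]=0$ and $X\cap Y=0$, then $X\vee Y$ is the product of $X$ and $Y$. A
subobject $Z$ of $E$ is \emph{central} if $[Z,E]=0$. It is then normal, and
\begin{equation}\label{central}
[X\vee Z,Y]=[X,Y]\qquad\text{for all }X,Y\subset E
\end{equation}
by (3), since $[Z,X,Y]\subset[Z,X\vee Y]=0$.

We shall often compute in $E\times E$, where $\Delta Y$ denotes the image of
$Y\subset E$ under the diagonal.

\begin{lemma}\label{diag}
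Let $X,Y,W$ be subobjects of $E$.
\begin{enumerate}
\item $[X\times0,\Delta Y]=[X,Y]\times0$ and
$[X\times0,\Delta Y,\Delta W]=[X,Y,W]\times0$.
\item If $X\lhd Y$, then $(X\times0)\vee\Delta Y$ is the kernel pair of
$Y\to Y/X$.
\item If $[X,Y]=0$, then $(X\times0)\vee\Delta Y$ is the product of $X\times0$
and $\Delta Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutators in (1) are killed by the second projection, so they are
determined by their images under the first. For (2), the second projection of
the kernel pair has kernel $X\times0$ and is split by the diagonal. Assertion
(3) follows from (1).
\end{proof}

Consider the following conditions on $\C$.\medskip

\noindent(SP) If $K\lhd X\lhd E$, $E=X\vee V$ and $V$ normalizes $K$, then
$K\lhd E$.\smallskip

\noindent(SH) If $L,X\lhd E$ and $[L,X]=0$, then $[L,X,E]=0$.\medskip

Condition (SP) is Bourn's \emph{strong protomodularity}. Indeed, the latter is
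the special case $E=X\rtimes V$ (see \cite[Section 2.2]{M}), and the general
case follows by taking direct images under the regular epimorphism
$X\rtimes V\to E$. Condition (SH) is the \emph{Smith is Huq} condition, in the
form given in \cite[Section 4]{HV}. That (SP) implies (SH) is due to Bourn
\cite{B}. We need this for one object at a time.

\begin{lemma}\label{SPSH}
Let $L,X\lhd E$ with $[L,X]=0$. If {\rm(SP)} holds whenever $K\cong L$, then
$[L,X,E]=0$.
\end{lemma}

\begin{proof}
Put $F=(X\times0)\vee\Delta E$ and $Y=(X\times0)\vee\Delta L$. Then $Y\lhd F$,
being the inverse image of $L$ under the second projection $F\to E$, and
$\Delta L\lhd Y$ by Lemma \ref{diag}(3). As $\Delta E$ normalizes $\Delta L$, we
get $\Delta L\lhd F$. Hence
$[L,X,E]\times0=[\Delta L,X\times0,\Delta E]$ lies in $\Delta L$, so it is zero.
\end{proof}

For given objects $A$ and $G$ we write, throughout the paper,
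\[P=A+G,\qquad T=T_G(A)=\Ker(r_G),\qquad M=(A|G)=[A,G].\]
Thus $P=T\vee G$ and $T=M\vee A$, and $M$ is the kernel of the restriction of
$r_A$ to $T$. Let $\iota\colon M\to P$ be the inclusion. A map
$\psi\colon M\to A$ is an \emph{action} if there is a split extension
$A\rtimes G$ of $G$ by $A$ such that $\psi$ is the restriction of the canonical
map $P\to A\rtimes G$. Any map $\psi\colon M\to A$ gives two maps
\[\alpha=\langle\iota,i_A,i_G\rangle,\quad
\beta=\langle i_A\psi,i_A,i_G\rangle\ \colon\ M+A+G\longrightarrow P .\]
Both send $(M|G)$ and $(M|A|G)$ into $M$, while $(M|A)$ is sent into $M$ by
$\alpha$ and into $A$ by $\beta$. The three axioms of Hartl and Loiseau then read
as follows:
\begin{align*}
\psi\alpha&=\beta&&\text{on }(M|A),\tag{A1}\\
\psi\alpha&=\psi\beta&&\text{on }(M|G),\tag{A2}\\
\psi\alpha&=\psi\beta&&\text{on }(M|A|G).\tag{A3}
\end{align*}

\begin{prop}[{\cite[Propositions 25, 26, 30, 31]{HL1}}]\label{HL}
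A map $\psi\colon M\to A$ satisfies {\rm(A1)} if and only if it extends to a
(unique) map $\xi\colon T\to A$ which is the identity on $A$. Moreover, the
following are equivalent:
\begin{enumerate}
\item $\psi$ is an action;
\item $\psi$ satisfies {\rm(A1)}, and $\Ker(\xi)\lhd P$;
\item $\psi$ satisfies {\rm(A1)}, {\rm(A2)} and {\rm(A3)}.
\end{enumerate}
\end{prop}

\begin{defi}
A \emph{preaction} of $G$ on $A$ is a map $(A|G)\to A$ satisfying {\rm(A1)} and
{\rm(A2)}.
\end{defi}

So the third axiom is redundant in $\C$ precisely when every preaction is an
action.

\section{A characterization of actions by two axioms}

We introduce the following condition on subobjects $D,U,V$ of an arbitrary
object of $\C$.\medskip

\noindent(N) If $U$ and $V$ normalize $D$, and $V$ normalizes $U$, then
$U\vee V$ normalizes $D$.\medskip

Taking $D=K$ and $U=X$ shows that (N) implies (SP).

\begin{theorem}\label{suff}
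If $\C$ satisfies {\rm(N)}, then every preaction in $\C$ is an action.
\end{theorem}

\begin{proof}
Let $\psi$ be a preaction with extension $\xi$. Put $K=\Ker(\xi)$ and
$N=\Ker(\psi)=K\cap M$; both are normal in $T$. By (SP) and Proposition \ref{HL}
it suffices to show that $G$ normalizes $K$.

By (A2) we have $\psi[N,G]=\psi[\psi N,G]=0$. So $G$ normalizes $N$, and
$N\lhd P$ by (SP). Let $q\colon P\to E=P/N$ be the projection. Then $\xi$
induces a map $\bar\xi\colon qT\to A$ which has kernel $qK$ and is monic on
$qM$. Consider the maps
\[u=(q\alpha,q\alpha),\quad v=(q\beta,q\alpha)\ \colon\ M+G\longrightarrow E\times E .\]
They agree on $G$. They also agree on $(M|G)$, by (A2) and since $\bar\xi$ is
monic on $qM$. Hence they agree on the normal subobject $S=(M|G)\vee G$ of
$M+G$. It follows that $D=uS=vS$ is normalized both by $U=uM=\Delta qM$ and by
$V=vM$.

Next, $U$ and $V$ lie in the kernel pair of $\bar\xi$, because
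$\xi i_A\psi=\psi=\xi\iota$. So $[U,V]$ lies in this kernel pair, and it also
lies in the normal subobject $qM\times qM$ of $E\times E$. The intersection of
these two is $U$, as $\bar\xi$ is monic on $qM$. Thus $V$ normalizes $U$, and by
(N) the join $W=U\vee V$ normalizes $D$.

We claim that $qK\times0\subset W$. The second projection $W\to qM$ is split by
the diagonal, so $W=(K_1\times0)\vee U$, where $K_1\times 0$ is its kernel. Here
$K_1\subset qK$, since $W$ lies in the kernel pair of $\bar\xi$. Let
$r\colon E\to A$ be induced by $r_A$, and let $I=\psi M=\xi M$, a normal
subobject of $A$. The first projection followed by $r$ kills $U$ and sends $V$
onto $I$, whence $rK_1=I$. On the other hand, $r_A$ and $\xi$ agree modulo $I$
on $M$ and on $A$, hence on $T$, so that $r(qK)\subset I$. Finally $r$ is monic
on $qK$, since $K\cap M=N$. Therefore $K_1=qK$, as claimed.

Since $D\subset\Delta E$, we conclude that
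$[qK\times0,D]\subset D\cap(E\times0)=0$. But $D$ contains $\Delta qG$, so
$[qK,qG]=0$. This means that $[K,G]\subset N\subset K$.
\end{proof}

\noindent{\bf Examples:} Condition (N) holds in each of the following cases.
\smallskip

\noindent1) Every subobject $D$ has a normalizer, that is, a largest subobject
in which $D$ is normal. Indeed, the normalizer contains $U$ and $V$.\smallskip

\noindent2) $\C$ is algebraically coherent. Then (SP) holds, and a join of two
subobjects stable under an action is stable \cite{CGV}. So $V$ normalizes
$D\vee U$, and (SP) applies to $D\lhd D\vee U\lhd D\vee U\vee V$. (In this case
the redundancy of (A3) also follows directly from the fact, proved in
\cite{CGV}, that $T_G$ preserves jointly strongly epimorphic pairs.)\smallskip

\noindent3) $\C$ is a variety of modules equipped with bilinear operations, for
example non-associative rings. Then $U\vee V$ is the sum of the submodules $U$
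and $V$, and $D$ absorbs products with its elements by bilinearity.\smallskip

\noindent4) $\C$ is the variety of skew braces $(E,+,\circ)$, which is not
algebraically coherent \cite{SV}. Its normal subobjects are the subsets which are
normal subgroups for both laws and are stable under the action
$\lambda_x(y)=-x+x\circ y$ of $(E,\circ)$. Every element of $W=U\vee V$ can be
written both as $u+v$ and as $u'\circ v$ with $u,u'\in U$, $v\in V$. So $D$ is
stable under both conjugations by $w\in W$ and under $\lambda_w$. In particular
$w\circ D=w+D$. The union of these cosets is therefore a subgroup for both laws,
and $D$ is a normal subobject of it.

\section{Preactions which are not actions}

\begin{defi}
An \emph{obstruction} $(E,X,V,D)$ consists of an object $E$ and subobjects with
$D\subset X\lhd E$, $E=X\vee V$ and $[D,X]=[D,V]=0$, such that $Z=[D,E]$ is
nonzero, central, and satisfies $D\cap Z=0$.

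An object is a \emph{central commutator} if it is isomorphic to a commutator
$[B,H]$ of subobjects of some object $Q$, with $[B,H]$ central in $Q$.
\end{defi}

In an obstruction, $L=D\vee Z\cong D\times Z$ is the normal closure of $D$. It
lies in $X$, and $[L,X]=[L,V]=0$ and $[L,E]=Z$ by \eqref{central}. Moreover
$[D,X,V]=Z\neq0$ by the join formula. So every obstruction violates (SH).

\begin{theorem}\label{constr}
If $\C$ contains an obstruction $(E,X,V,D)$ in which $D$ is a central
commutator, then $\C$ contains a preaction which is not an action.
\end{theorem}

\begin{proof}
Identify $D$ with a central subobject $[B,H]$ of some $Q$. By Lemma \ref{diag},
the subobject $Y=(L\times0)\vee\Delta X$ of $E\times E$ is the product of
$D\times0$, $Z\times0$ and $\Delta X$. Let $\pi\colon Y\to Z$ be the resulting
projection. The join formula and Lemma \ref{diag} give
\begin{equation}\label{YV}
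[Y,\Delta V]=([L,V]\times0)\vee\Delta[X,V]\vee([L,X,V]\times0)
\subset(Z\times0)\vee\Delta X .
\end{equation}
Put
\[A=B\times Y\cong B\times D\times Z\times X,\qquad G=H\times V .\]
The projections onto $B$ and $H$ induce a map $f_1\colon P\to Q$, and the
projections onto $Y$ and $V\cong\Delta V$ induce a map
$f_2\colon P\to E\times E$. We have $f_1M=[B,H]=D$ and
$f_2M=[Y,\Delta V]\subset Y$, so we may define
\[\psi=(0,\,f_1,\,\pi f_2,\,0)\ \colon\ M\longrightarrow B\times D\times Z\times X=A .\]
We mark the factors of $A$ and $G$ with a prime when they are viewed as
subobjects of $P$.

To see that $\psi$ is a preaction, we show that both sides of (A1) and of (A2)
vanish. For the left-hand sides we need $\psi[M,A]=\psi[M,G]=0$. The map $f_1$
kills both commutators, since $f_1M$ is central in $Q$. Further,
$f_2[M,A]\subset[Y,Y]$ is killed by $\pi$ since $Z$ is abelian. By \eqref{YV} and
\eqref{central}, $f_2[M,G]\subset[\Delta X,\Delta V]\subset\Delta X$ is killed
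by $\pi$ as well. For the right-hand sides we need $[\psi M,A]=0$ and
$\psi[\psi M,G]=0$. Now $\psi M\subset D'\vee Z'$, which is central in $A$. The
commutator $[D'\vee Z',G]$ is killed by $f_1$, and its image under $f_2$ is
$[L,V]\times0=0$.

Suppose that $\psi$ is an action, and let $p\colon P\to A\rtimes G$ be the
canonical map. Put $M'=[B',H']\subset M$ and $W=X'\vee V'$. Since $f_1M'=D$ and
$f_2M'=0$, we have $\psi M'=D'$, that is, $pM'=pD'$. Consequently
$p[M',W]=p[D',W]$. Both commutators lie in $M$: the first because $M$ is normal,
and the second because $D'$ is central in $P/M=A\times G$. Hence
$\psi[M',W]=\psi[D',W]$. Projecting onto the factor $Z$ and using
$f_2W=\Delta E$, we obtain
\[0=\pi f_2[M',W]=\pi f_2[D',W]=\pi[D\times0,\Delta E]=Z ,\]
a contradiction.
\end{proof}

\begin{cor}\label{loops}
Axiom {\rm(A3)} does not follow from {\rm(A1)} and {\rm(A2)} in any of the
varieties of loops, commutative loops, Moufang loops, commutative Moufang loops
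and digroups.
\end{cor}

\begin{proof}
Let $E=\mathbb F_3^4$, with standard basis $e_1,\dots,e_4$. For the varieties of
loops, use the law
\[xy=x+y+(x_3-y_3)(x_1y_2-x_2y_1)\,e_4 ,\]
which defines the classical commutative Moufang loop of order $81$ and exponent
$3$ (see \cite{Br}). For digroups, that is, sets with two group laws sharing
their unit, use the laws $x+y$ and $x\circ y=h^{-1}(hx+hy)$, where
$h(x)=x+x_1x_2x_3e_4$.

In both cases $Z=\mathbb F_3e_4$ is central and $E/Z$ is abelian. Put
$X=\{x_3=0\}$, $V=\mathbb F_3e_3$ and $D=\mathbb F_3e_1$. Then $X\lhd E$ and
$E=X\vee V$. On $X$ and on $\{x_2=0\}$ all laws reduce to addition, so
$[D,X]=[D,V]=0$. But $D$ is not central, since $(e_1e_2)e_3\neq e_1(e_2e_3)$ in
the first case and $e_1\circ(e_2+e_3)\neq e_1+e_2+e_3$ in the second. So
$[D,E]=[E,E]=Z\cong D$, and Theorem \ref{constr} applies.
\end{proof}

\noindent{\bf Example:} Neither of the other two axioms can be dropped in
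general. In Lie algebras of class at most $2$ over a field $k$, ternary
cross-effects vanish, so (A3) always holds. Here $M=A^{ab}\otimes G^{ab}$ is
central in $P$; (A1) says that $\psi M$ is central in $A$, and (A2) says that
$\psi(\psi|1_G)=0$. Take $G=k$. For $A=k$, the identity satisfies (A1) but not
(A2). For the Heisenberg algebra $A$ with generators $x,y$, the map given by
$\psi(x\otimes1)=y$, $\psi(y\otimes1)=0$ satisfies (A2) but not (A1). Thus the
three axioms are independent.

\section{Actions in categories of nilpotent objects}

An object $F$ is \emph{nilpotent} if the sequence $F_0=F$, $F_{i+1}=[F_i,F]$
reaches $0$. We show that when all objects are nilpotent, the obstructions of
Theorem \ref{constr} are the only reason for needing the third axiom.

\begin{defi}
An object of $\C$ is \emph{derived} if it is a regular quotient of a
cross-effect $(B|H)$, for some objects $B$ and $H$.
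\end{defi}

Binary commutators and their quotients are derived. So is a product of two
derived objects: regular epimorphisms $(B_i|H_i)\to D_i$ induce a map
$(B_1\times B_2|H_1\times H_2)\to D_1\times D_2$ whose image contains both
factors.

\begin{lemma}\label{reduce}
Let $K\lhd X\lhd F$, where $F$ is nilpotent and $K$ is not normal in $F$. Then
there are a regular epimorphism $q\colon F\to E$ and a subobject $D\subset qK$
such that
\begin{enumerate}
\item $[D,qX]=0$;
\item $Z=[D,E]$ is nonzero and central, and $Z\cap qK=0$;
\item $D=qK$ or $D$ is derived.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0=K\vee[K,F]$ and $L_{i+1}=[L_i,F]$. This is a decreasing sequence of
normal subobjects of $F$ which reaches $0$. As $K\vee L_1=L_0\neq K$, there is a
largest $m\ge1$ with $K\vee L_m=L_0$. Put $K'=K\vee L_{m+1}$ and $C=K'\cap L_m$.
Then $C\neq L_m$ by the choice of $m$, and $C\lhd F$ because
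$[C,F]\subset L_{m+1}\subset C$.

Let $q\colon F\to E=F/C$ be the projection and $Z=qL_m$. Then $Z$ is nonzero and
central. Moreover $qK=qK'$, and $Z\cap qK=q(L_m\cap K')=0$, since $L_m$ and $K'$
contain $C$. So $qL_0=qK\vee Z$ is the product of $qK$ and $Z$. The subobject
$L=qL_{m-1}$ lies between $Z$ and $qL_0$, so it is the product of $D=L\cap qK$
and $Z$. By \eqref{central}, $[D,E]=[L,E]=Z$. Since $qK\lhd qX$, we get
$[D,qX]\subset qK\cap Z=0$. If $m=1$, then $D=qK$. If $m\ge2$, then
$D\cong L/Z$ is a quotient of $[L_{m-2},F]$.
\end{proof}

\begin{lemma}\label{derivedobs}
Suppose that all objects of $\C$ are nilpotent. If $\C$ contains an obstruction
$(E,X,V,D)$ with $D$ derived, then it contains one in which $D$ is a central
commutator.
\end{lemma}

\begin{proof}
Choose a regular epimorphism $p\colon(B|H)\to D$. Put $Q=B+H$, $C_0=[B,H]$,
$C_{i+1}=[C_i,Q]$ and $D_i=pC_i$. As $D_0$ is not central in $E$ and $D_i=0$ for
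large $i$, there is an $i$ such that $D_{i+1}$ is central and $D_i$ is not. Let
$s\colon E\to E/D_{i+1}$ be the projection. It sends $D\vee Z\cong D\times Z$
onto $(D/D_{i+1})\times Z$, and $0\neq[D_i,E]\subset Z$. Hence
$(sE,sX,sV,sD_i)$ is an obstruction.

The kernel $J$ of $sp\colon C_i\to sD_i$ contains $C_{i+1}=[C_i,Q]$. So
$J\lhd Q$, and $sD_i\cong C_i/J$ is central in $Q/J$. It is a commutator of two
subobjects of $Q/J$, because $C_i$ is one in $Q$.
\end{proof}

\begin{theorem}\label{nil}
Suppose that all objects of $\C$ are nilpotent. Then the following properties
are equivalent:
\begin{enumerate}
\item Every preaction in $\C$ is an action.
\item Condition {\rm(SP)} holds whenever $K$ is derived.
\item Condition {\rm(SH)} holds whenever $L$ is derived.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Suppose that $K\lhd X\lhd F=X\vee V$, where $K$ is derived
and normalized by $V$, but not normal in $F$. Take $q$, $D$ and $Z$ as in Lemma
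\ref{reduce}. Then $D$ is derived in either case, and
$[D,qV]\subset qK\cap Z=0$. So $(E,qX,qV,D)$ is an obstruction, and (1) fails by
Lemma \ref{derivedobs} and Theorem \ref{constr}.\smallskip

(2) $\Rightarrow$ (3) is Lemma \ref{SPSH}.\smallskip

(3) $\Rightarrow$ (1). Let $\psi$ be a preaction with extension $\xi$, and
suppose that $K=\Ker(\xi)$ is not normal in $P$. Apply Lemma \ref{reduce} to
$K\lhd T\lhd P$, obtaining $q\colon P\to E$, $D$ and $Z$. Put $X=qT$ and
$L=D\vee Z\cong D\times Z$. Then $L\lhd E$, $L\subset X$ and $[L,X]=0$. Since
$E=X\vee qG$, we have
\begin{equation}\label{goal}
0\neq Z=[D,E]=[D,qG]\vee[D,X,qG].
\end{equation}
We shall show that both terms on the right vanish.

Let $K_0=K\cap q^{-1}D$, so that $qK_0=D$, and put $T_0=K_0\vee A$ and
$M_0=M\cap T_0$. As $M_0$ is the kernel of the split epimorphism
$r_A\colon T_0\to A$, we also have $T_0=M_0\vee A$. The map
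$h=(q,\,qi_A\xi)\colon T\to E\times E$ sends $K_0$ onto $D\times0$ and $A$ onto
$\Delta qA$. Therefore
\begin{equation}\label{hM}
hM_0\vee\Delta qA=hT_0=(D\times0)\vee\Delta qA .
\end{equation}
By Lemma \ref{diag}(3) there is a projection $(D\times0)\vee\Delta X\to D$ with
kernel $\Delta X$. Applying it to \eqref{hM} shows that $D$ is a quotient of
$M_0$. If $D=qK$, then $K_0=K$, $T_0=T$ and $M_0=M$. So $D$ is derived in both
cases of Lemma \ref{reduce}(3), and hence so is $L\cong D\times Z$. By
hypothesis $[L,X,E]=0$, which disposes of the second term in \eqref{goal}.

Now let $R=(L\times0)\vee\Delta E$. The join formula and Lemma \ref{diag} give
\[[\Delta X,R]=([X,L]\times0)\vee\Delta[X,E]\vee([X,L,E]\times0)\subset\Delta X .\]
Thus we may form the quotient $\delta\colon R\to R/\Delta X$, which is monic on
$L\times0$. Consider $S=[hM_0,\Delta qG]\subset R$. By \eqref{hM} we have
$\delta hM_0=\delta(D\times0)$, whence
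\begin{equation}\label{dS}
\delta S=\delta([D,qG]\times0)\subset\delta(Z\times0).
\end{equation}
So $S$ lies in $(Z\times0)\vee\Delta X$, the kernel pair of $X\to X/Z$. On the
other hand, $S$ is the image of $(M_0|G)$ under $(q\alpha,q\beta)$. The map
$T\to X/qK$ factors through $\xi$, so (A2) shows that $S$ lies in the kernel pair
of $X\to X/qK$. Since $Z\cap qK=0$, these two kernel pairs meet in $\Delta X$.
Hence $\delta S=0$, and \eqref{dS} gives $[D,qG]=0$. This contradicts
\eqref{goal}. So $K\lhd P$, and $\psi$ is an action by Proposition \ref{HL}.
\end{proof}

\begin{cor}
Suppose that all objects of $\C$ are nilpotent and that all abelian objects are
derived. Then every preaction is an action if and only if {\rm(SH)} holds, if
and only if {\rm(SP)} holds.
\end{cor}

\begin{proof}
The object $D$ of Lemma \ref{reduce} is abelian, hence derived. So the proof of
(1) $\Rightarrow$ (2) applies to every $K$ and yields (SP). In turn (SP) implies
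(SH), which implies property (3) of the theorem.
\end{proof}

\noindent{\bf Example:} The restriction to derived objects cannot be removed
from Theorem \ref{nil}. Let $\C$ be the category of triples $(E_0,E_1,t)$, where
$t\colon E_0\times E_0\times E_0\to E_1$ is a trilinear map of vector spaces
over a field $k$. It is a semi-abelian variety, with underlying space
$E_0\oplus E_1$. The subobject $(0,E_1)$ is central with abelian quotient. So all
objects are nilpotent, and a derived object $L$ has $L_0=0$. Such an $L$ is
central in any object containing it, so property (3) of Theorem \ref{nil} holds,
and every preaction is an action. However, (SH) fails. Take $E=(k^3,k,t)$ with
$t(x,y,z)=x_1y_2z_3$, and let $L=(ke_1,k)$ and $X=(ke_2,k)$. Then $[L,X]=0$,
whereas $[L,X,E]$ contains $t(e_1,e_2,e_3)\neq0$.

\section{Actions in varieties of algebras}

By an \emph{algebra} over a field $k$ we mean a vector space equipped with a
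family of multilinear operations, called basic, each of arity at least $2$. A
\emph{variety of algebras} is a class of algebras of a fixed type defined by
identities. It is semi-abelian, and its normal subobjects are the ideals.

Garc\'ia-Mart\'inez and Van der Linden \cite[Corollary 7.4]{GV} showed that a
variety with one basic operation, of arity at least $3$, is algebraically
coherent only if it is abelian ($k$ being infinite). The next result shows that
indecomposable operations of higher arity are also exactly what makes the third
axiom necessary.

\begin{theorem}\label{infinite}
Let $\C$ be a variety of algebras over an infinite field $k$. Then the following
properties are equivalent:
\begin{enumerate}
\item Every preaction in $\C$ is an action.
\item $\C$ satisfies {\rm(SH)}.
\item $\C$ satisfies {\rm(SP)}.
\item $\C$ satisfies {\rm(N)}.
\item Every basic operation is equal, in $\C$, to a linear combination of
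composites of binary basic operations.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (5), subalgebras and ideals are detected by the binary operations, so (4)
holds by Example 3 following Theorem \ref{suff}. We know that (4) implies (1)
and (3), and that (3) implies (2). It remains to construct, when (5) fails, an
obstruction in which $D$ is a central commutator, since this contradicts both
(1) and (2).

Let $\omega$ be a basic operation violating (5), of least arity $n$; thus
$n\ge3$. Let $F$ be the free algebra of $\C$ on $x_1,\dots,x_n$. Since $k$ is
infinite, $F$ is graded by the degrees in the individual variables. A monomial of
degree $(1,\dots,1)$ with at least two operation symbols only involves
operations of arity less than $n$. By minimality, $\omega(x_1,\dots,x_n)$ is not
in the span of such monomials. So there is a linear form $\lambda$ on $F$ with
$\lambda\omega(x_1,\dots,x_n)=1$ which vanishes on all monomials with at least
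two operation symbols, and on all monomials of degree other than $(1,\dots,1)$.

Let $F^2$ be the span of the monomials with at least one operation symbol. An
operation with an argument in $F^2$ takes its value in $J=F^2\cap\Ker(\lambda)$,
so $J$ is an ideal. The algebra $E=F/J$ has the basis $x_1,\dots,x_n$,
$z=\omega(x_1,\dots,x_n)$. A basic operation applied to basis vectors gives a
multiple of $z$, and gives $0$ unless its arguments are $x_1,\dots,x_n$ in some
order. Let $X$ be the span of $x_1,\dots,x_{n-1},z$, and put $V=kx_n$ and
$D=kx_1$. All basic operations vanish on $X$ and, as $n\ge3$, on $D\oplus V$.
Thus $[D,X]=[D,V]=0$. Since $D$ is not an ideal, $[D,E]=[E,E]=kz$, which is
central and isomorphic to $D$. So $(E,X,V,D)$ is the required obstruction.
\end{proof}

\noindent{\bf Example:} If there are no binary basic operations, as for Lie
triple systems, then the third axiom is needed unless all basic operations are
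zero.\medskip

The hypothesis on $k$ is sharp.

\begin{theorem}\label{finite}
Over every finite field $k$ there is a variety of algebras, generated by an
algebra of dimension $5$, which satisfies {\rm(SP)}, hence {\rm(SH)}, and
contains a preaction which is not an action.
\end{theorem}

\begin{proof}
Let $E=k^5$, with standard basis $e_1,\dots,e_5$. Equip it with the
coordinatewise product and with the operations
\begin{gather*}
\mu_1(x,y)=x_1y_5\,e_3,\qquad\mu_2(x,y)=x_3y_4\,e_4,\qquad\mu_3(x,y)=x_5y_4\,e_4,\\
\omega(x,y,z)=x_2(y_2-y_3)z_5\,e_4 .
\end{gather*}
Let $\C$ be the variety generated by $E$.

We first prove (SP). Write $\hat u=u^{|k|-1}$ for the power with respect to the
product. In $E$ this replaces each nonzero coordinate of $u$ by $1$. Hence $E$,
and so $\C$, satisfies the identity
\begin{equation}\label{id1}
\omega(x,y,u)=\mu_3(\hat u,\omega(x,y,u)).
\end{equation}
For $w=\omega(u,y,z)$ and for $w=\omega(y,u,z)$ it also satisfies
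\begin{equation}\label{id2}
w=\mu_2(\hat u,w)+\hat c\cdot\bigl(w-\mu_2(\hat u,w)\bigr),
\qquad\text{where }c=\omega(u,u,z).
\end{equation}
Indeed, if $u_3\neq0$, then $\mu_2(\hat u,w)=w$. If $u_3=0$, then
$\mu_2(\hat u,w)=0$, while $w$ is a multiple of $u_2z_5e_4$ and
$c=u_2^2z_5e_4$, so that $\hat c\cdot w=w$.

Now let $K\lhd X\lhd F=X\vee V$ in $\C$, where $V$ normalizes $K$. A basic
operation with at most one argument outside $K$ takes its value in $K$, as one
sees by writing that argument as the sum of an element of $X$ and an element of
$V$. In particular $K$ absorbs all binary operations, and $\omega(u,u,z)\in K$
for $u\in K$, $z\in F$. By \eqref{id1} and \eqref{id2}, $\omega$ takes its value
in $K$ as soon as one argument lies in $K$. So $K\lhd F$, and (SP) holds.

To construct the preaction, consider the idempotent linear map
\[\rho\colon E\to E,\qquad\rho(x)=(x_1,x_3,x_3,x_4,x_5).\]
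It preserves the product, $\mu_2$ and $\mu_3$. The operations $\mu_1$ and
$\omega$ vanish on the ideal $Y=\{x_5=0\}$, on the subalgebra
$H=\{x_1=x_2=0\}$, and on $\rho Y$ and $\rho H$. So the restrictions of $\rho$ to
$Y$ and to $H$ are homomorphisms. Put $A=\rho Y\subset Y$ and $G=ke_5\subset H$,
and let $f\colon P=A+G\to E$ be induced by the inclusions. Then $fT\subset Y$.
Modulo the ideal $ke_3\oplus ke_4$ of $E$, the subalgebras $A$ and $G$ become
complementary ideals, so that $fM\subset ke_3\oplus ke_4\subset H$.

The homomorphism $\xi=\rho f\colon T\to A$ is the identity on $A$. Hence its
restriction $\psi$ to $M$ satisfies (A1). On $M+G$, the map $f\alpha$ takes its
values in $H$, and the homomorphisms $f\beta$ and $\rho f\alpha$ coincide, since
they do on $M$ and on $G$. On $(M|G)$ we therefore have
\[\psi\beta=\rho f\beta=\rho\rho f\alpha=\rho f\alpha=\psi\alpha ,\]
which is (A2).

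Finally, take $a=e_1\in A$ and $g=e_5\in G$, and form $m=\mu_1(a,g)\in M$ in the
sum $P$. Then $f(m)=e_3$ and $\psi(m)=e_2+e_3$. The element $u=i_A\psi(m)-m$ lies
in $\Ker(\xi)$ and satisfies $f(u)=e_2$. But
\[\xi\,\omega(u,u,g)=\rho\,\omega(e_2,e_2,e_5)=e_4\neq0 .\]
So $\Ker(\xi)$ is not an ideal of $P$, and $\psi$ is not an action.
\end{proof}

In particular, (N) cannot be weakened to strong protomodularity in Theorem
\ref{suff}, and nilpotency cannot be omitted from Theorem \ref{nil}.

\end{document}
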